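# ESSENTIAL COMMUTANTS BEYOND STRONGLY PSEUDO-CONVEX DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be the Toeplitz algebra on the Bergman space of a bounded pseudo-convex domain $\Omega\subset\mathbf C^n$. For smooth strongly pseudo-convex $\Omega$, Wang and Xia proved that $\mathcal T$ and $\{T_f:f\in\mathrm{VO}_{\rm bdd}\}+\mathcal K$ are mutual essential commutants. We show that on a domain of bounded geometry this holds if and only if the invariant metric has property A. In particular, it holds on all bounded convex domains and on all pseudo-convex domains of finite type in $\mathbf C^2$. We also give an exact formula for the distance from an operator to $\mathcal T$. Finally, for every $n\ge2$ we construct a smoothly bounded pseudo-convex domain, strongly pseudo-convex at all boundary points but one, on which $\mathcal T$ is not the essential commutant of any set of operators.

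## 1. Introduction

Can the Toeplitz algebra of a domain be recovered from the operators that commute with it modulo the compacts? We will see that the answer depends on the large-scale geometry of the domain. We start with the definitions and the known results.

The essential commutant of a set $\mathcal Z$ of operators on a Hilbert space is
$$\mathrm{EssCom}(\mathcal Z)=\{A:[A,T]\text{ is compact for all }T\in\mathcal Z\}.$$
We write $\mathcal K$ for the compact operators, $\pi$ for the quotient map onto the Calkin algebra, and $\|A\|_{\mathcal Q}=\|\pi(A)\|$. Let $\Omega\subset\mathbf C^n$ be a bounded pseudo-convex domain and $P:L^2(\Omega)\to L^2_a(\Omega)$ its Bergman projection. The Toeplitz algebra $\mathcal T$ is the $C^*$-algebra generated by the operators $T_f=PM_f|L^2_a(\Omega)$, $f\in L^\infty(\Omega)$.

Xia [20,21] proved on the unit ball $\mathbf B$ that
$$\mathcal T=\mathrm{EssCom}\{T_f:f\in\mathrm{VO}_{\rm bdd}\},\tag{1.1}$$
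$$\mathrm{EssCom}(\mathcal T)=\{T_f:f\in\mathrm{VO}_{\rm bdd}\}+\mathcal K,\tag{1.2}$$
where $\mathrm{VO}_{\rm bdd}$ denotes the bounded functions of vanishing oscillation. Wang and Xia [18, Theorem 1.1] extended both identities to smooth strongly pseudo-convex domains. Zhu and Zhang [22] treated the polydisc, and Hagger [10] the Fock spaces. Two obstacles stand in the way of going further.

(1) These works use explicit kernels or Fefferman's expansion. Neither is available on, say, a general convex domain.

(2) The partitions of unity in [18] are built from the smooth boundary. It is not clear what should replace them, or whether any replacement exists.

For (1) we use $L^2$-estimates for $\bar\partial$ and a duality argument. The obstacle (2) turns out to be real, and we identify it exactly.

Let $g$ be a continuous Hermitian metric on $\Omega$, with path distance $d$ and open balls $D(z,R)$. Write $\mathcal L\lambda$ for the Levi form of $\lambda$. A *$\kappa$-chart* at $z$ is a holomorphic embedding $\Phi:\mathbf B\to\Omega$ with $\Phi(0)=z$ and $\kappa^{-1}|\xi|\le|\Phi'(u)\xi|_g\le\kappa|\xi|$ for all $u,\xi$. We say that $\Omega$ has *bounded geometry* if some $g$ satisfies:

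**(G1)** There are a real $C^2$ function $\lambda$ and a constant $C$ with $|\partial\lambda(\xi)|^2\le C|\xi|_g^2\le C^2\mathcal L\lambda(\xi)$.

**(G2)** For some $\kappa$, every point has a $\kappa$-chart.

Zimmer's domains of bounded intrinsic geometry [23] satisfy these conditions with the Bergman metric. Any such $g$ is comparable to the Kobayashi metric (Lemma 2.4), as is the metric of [18]. Hence the notions below do not depend on the choice of $g$.

A bounded continuous function $f$ is in $\mathrm{VO}_{\rm bdd}$ if
$$\lim_{z\to\partial\Omega}\sup\{|f(z)-f(w)|:d(z,w)\le1\}=0.$$
The same condition, in operator norm, defines the class $\mathrm{VO}_{\rm bdd}(\mathcal K)$ of functions $F$ with values in the compact operators on $\ell^2$. For these, $T_F$ is the compression of $M_F$ to $L^2_a(\Omega)\otimes\ell^2$.

A set is *$a$-separated* if distinct points are at distance at least $a$. A metric space $\Lambda$ is *uniformly locally finite* if, for each $R$, its $R$-balls have uniformly bounded cardinality. For such spaces Yu's *property A* is a coarse invariant. By [3,7,15] it is equivalent to the following condition, which is the only form we use.

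**(MS)** For all $R,\epsilon>0$ there is an $S$ such that, for every finite measure $\mu$ on $\Lambda$, there are sets $Z_i\subset\Lambda$ of diameter at most $S$ and mutual distance greater than $R$ with $\mu(\Lambda\setminus\bigcup Z_i)\le\epsilon\mu(\Lambda)$.

A domain of bounded geometry has property A if a maximal $1$-separated subset does. Here are our results.

**Theorem 1.1.** *Let $\Omega$ have bounded geometry.*

(i) *The following are equivalent:* (a) *identity* (1.1); (b) $\pi(\mathcal T)=\pi(\mathcal T)''$; (c) *$\Omega$ has property A. When they hold, every bounded operator $X$ on $L^2_a(\Omega)$ satisfies*
$$\operatorname{dist}(X,\mathcal T)\le\sup\{\|[X,T_f]\|_{\mathcal Q}:f\in\mathrm{VO}_{\rm bdd},\ \|f\|_\infty\le1\}\le2\operatorname{dist}(X,\mathcal T).\tag{1.3}$$

(ii) *With or without property A, identity* (1.2) *holds.*

(iii) *With or without property A, every bounded operator $X$ satisfies*
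$$\operatorname{dist}(X,\mathcal T)=\max\{\|[X\otimes1,T_F]\|_{\mathcal Q}:F\in\mathrm{VO}_{\rm bdd}(\mathcal K),\ 0\le F\le1\}.\tag{1.4}$$

**Theorem 1.2.** *Statements* (1.1)–(1.4) *hold on each of the following bounded domains: convex and $\mathbf C$-convex domains, with no boundary regularity; strongly pseudo-convex domains with $C^2$ boundary; smooth pseudo-convex domains of finite type in $\mathbf C^2$.*

One would now like to have (1.1) on every smoothly bounded pseudo-convex domain, perhaps with another class of symbols. This is false, and a single boundary point can cause the failure.

**Theorem 1.3.** *For every $n\ge2$ there is a bounded pseudo-convex domain in $\mathbf C^n$ with $C^\infty$ boundary, strongly pseudo-convex at all boundary points but one, for which $\pi(\mathcal T)\ne\pi(\mathcal T)''$. On this domain $\mathcal T$ is not the essential commutant of any set of operators.*

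We do not settle the case of general domains of finite type in dimension $n\ge3$.

Several ideas come from coarse geometry. Špakula–Tikuisis [16] and Špakula–Zhang [17] described Roe algebras as essential commutants, the latter under property A. Ozawa [13] gave a Hölder-type distance estimate and the first counterexample. In a recent preprint, Fu, Li and Zhang [9] proved that property A is necessary. We use their theorem for the implication (b)$\Rightarrow$(c) and for Theorem 1.3, and nowhere else. They also identified the strongly quasi-local algebra with the Roe algebra, which is a qualitative metric-space counterpart of (1.4). Our counterexample is modelled on Roe's warped cones [14] and on the non-amenability phenomenon of Carrière and Ghys [5].

The plan is as follows. Section 2 contains the function theory. Section 3 estimates the distance to the operators of finite propagation, and Section 4 relates these operators to $\mathcal T$. Theorem 1.1 is proved in Sections 5 and 6, and Theorem 1.2 in Section 7. Sections 8 and 9 construct the domain of Theorem 1.3.

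## 2. Charts and related estimates

In Sections 2–6 we always assume (G1). We assume (G2) only when we say so, because the metric used for Theorem 1.3 will be incomplete. We write $\|h\|_E$ for the norm in $L^2(E)$. A $\kappa$-chart $\Phi$ at $z$ satisfies
$$D(z,t/\kappa)\subset\Phi(t\mathbf B)\subset D(z,\kappa t),\qquad0<t\le1.\tag{2.1}$$

**Lemma 2.1.** *If every point of $D(x,R+1)$ has a $\kappa$-chart, then for each $r>0$ the ball $D(x,R)$ is covered by at most $N(R,r,\kappa)$ balls of radius $r$ centred in $D(x,R)$.*

*Proof.* Assume $r\le1/\kappa$. Suppose that $D(x,s)$, $s\le R$, is covered by balls of radius $r/2$ which meet it. Since $d$ is a path distance, the concentric balls of radius $r$ cover $D(x,s+r/2)$. By (2.1), each of these is covered by a bounded number of balls of radius $r/2$. Iterate. At the end, move the centres into $D(x,R)$ and double the radii. $\square$

**Definition 2.2.** A $1$-separated set $\Lambda\subset\Omega$ is *regular* if there is a $\kappa$ with the following property: for each $R$ and all but finitely many $x\in\Lambda$, every point of $D(x,R)$ has a $\kappa$-chart.

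By Lemma 2.1, regular sets are uniformly locally finite. Under (G2), every $1$-separated set is regular and all balls are relatively compact in $\Omega$.

By (G1), a small multiple of $\lambda$ satisfies $|\partial\lambda|^2\le\frac12\mathcal L\lambda$, and we normalize $\lambda$ in this way. The Donnelly–Fefferman estimate [8,2] then gives
$$\|(1-P)u\|^2\le C\int_\Omega|\bar\partial u|_g^2\,dv\tag{2.2}$$
for locally Lipschitz $u\in L^2(\Omega)$.

**Lemma 2.3.** *If $F:\Omega\to\mathcal K(\ell^2)$ is bounded and $d$-Lipschitz, then $\|[P\otimes1,M_F]\|\le C\operatorname{Lip}(F)$.*

*Proof.* By compression it suffices to treat $m\times m$ matrices, with $C$ independent of $m$. For a holomorphic $\mathbf C^m$-valued $h$ we have $|\bar\partial(Fh)|_g\le C_n\operatorname{Lip}(F)|h|$ almost everywhere. Apply (2.2) to the components of $Fh$ and $F^*h$. $\square$

The next lemma is a standard Hörmander argument; compare [23].

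**Lemma 2.4.** *For each $\kappa$ there are $c,C>0$ such that the following hold whenever $\Phi$ is a $\kappa$-chart at $z$.*

(a) *There is a unit vector $h_z\in L^2_a(\Omega)$ with $\|h_z\|_{\Phi(\mathbf B)}\ge c$.*

(b) *Every holomorphic map $f$ of the unit disc into $\Omega$ with $f(0)=z$ satisfies $|f'(0)|_g\le C$.*

*In particular, under* (G2) *the metric $g$ is comparable to the Kobayashi metric.*

*Proof.* The function $v=-e^{\lambda(z)-\lambda}$ satisfies $\mathcal Lv\ge\frac12|v|\mathcal L\lambda$, and $|v|\approx1$ on $\Phi(\mathbf B)$. Fix $\chi\in C_c^\infty(\mathbf B)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac12\mathbf B$. For a large $M$ independent of $z$, the function
$$u=(\chi\log|\cdot|)\circ\Phi^{-1}+Mv$$
is negative and plurisubharmonic on $\Omega$, with $\mathcal Lu\ge g$ on $\Phi(\mathbf B)$. The Schwarz lemma for subharmonic functions gives $u(f(t))\le\log|t|$, which proves (b).

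Let $h_0=(\chi\circ\Phi^{-1})\det(\Phi^{-1})'$. Hörmander's theorem gives a solution of $\bar\partial s=\bar\partial h_0$ with $\int|s|^2e^{-2nu}dv\le C$. Hence $\|s\|^2\le C$ and $s(z)=0$. So $h=h_0-s$ is holomorphic with bounded norm, and $(h\circ\Phi)\det\Phi'$ equals $1$ at $0$. The mean value inequality gives (a). $\square$

For a point $x$ with a chosen $\kappa$-chart $\Phi_x$, put $\tilde h=(h\circ\Phi_x)\det\Phi_x'$. Let $\tau_x^mh$ be the vector of Taylor coefficients of $\tilde h$ at $0$ of order at most $m$.

**Lemma 2.5.** *Given $R,\kappa,\epsilon$, there are $m$ and $C$ such that*
$$\|h\|^2_{D(x,R)}\le\epsilon^2\|h\|^2_{D(x,R+\kappa)}+C^2|\tau_x^mh|^2,\qquad h\in L^2_a(\Omega),$$
*whenever every point of $D(x,R+1)$ has a $\kappa$-chart.*

*Proof.* Put $r=1/(4\kappa)$ and $M=\|h\|_{D(x,R+\kappa)}$. For $z\in D(x,R)$, the orthogonality of monomials and (2.1) give
$$\|h\|_{D(z,2r)}\le2^{-m}M+C_m|\tau^m_zh|,\qquad|\tau^m_zh|\le C_m\|h\|_{D(z,r)}.\tag{2.3}$$
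Join $x$ to any $y\in D(x,R)$ by a chain $x=z_0,\dots,z_l=y$ in $D(x,R)$ with steps at most $r$ and $l\le R/r+1$. By (2.3), for every $\eta>0$,
$$\|h\|_{D(z_{i+1},r)}\le\eta M+C(\eta)\|h\|_{D(z_i,r)}.$$
Choose the numbers $\eta$ successively, starting from the end of the chain, and finish with the first inequality of (2.3) at $x$. For any prescribed $\epsilon'$ this gives $\|h\|_{D(y,r)}\le\epsilon'M+C|\tau_x^mh|$, with $m,C$ depending only on $R,\kappa,\epsilon'$. Now apply Lemma 2.1. $\square$

**Lemma 2.6.** *Given $m,\kappa,\epsilon$, there is a $C$ with the following property. For every $x$ with a $\kappa$-chart and every matrix $b$, there is a function $f$ vanishing off $D(x,1/2)$ such that $\|f\|_\infty\le C\|b\|$ and*
$$|\langle fh,k\rangle-\langle b\,\tau_x^mh,\tau^m_xk\rangle|\le\epsilon\|b\|\,\|h\|_{D(x,\kappa)}\|k\|_{D(x,\kappa)},\qquad h,k\in L^2_a(\Omega).$$

*Proof.* Let $\eta_t\ge0$ be smooth, of integral $1$, and supported in $t\mathbf B$, where $t<1/(2\kappa)$. Then
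$$(-1)^{|\alpha|+|\beta|}\int(\partial^\alpha\bar\partial^\beta\eta_t)\,\tilde h\,\overline{\tilde k}\,dv=\int\eta_t\,\partial^\alpha\tilde h\,\overline{\partial^\beta\tilde k}\,dv.$$
By Cauchy's estimates, the right side differs from $\partial^\alpha\tilde h(0)\overline{\partial^\beta\tilde k(0)}$ by at most $C_mt\|\tilde h\|_{\mathbf B}\|\tilde k\|_{\mathbf B}$. Fix a small $t$, take the linear combination prescribed by $b$, and compose it with $\Phi_x^{-1}$. $\square$

## 3. Operators of finite propagation

Fix a maximal $1$-separated set $\Lambda_0\subset\Omega$ and a Borel partition of $\Omega$ into cells $C_x\subset D(x,1)$, $x\in\Lambda_0$. Let $\chi_x$ be multiplication by the indicator of $C_x$. Define
$$\mathcal A_R=\{A\in\mathcal B(L^2(\Omega)):\chi_yA\chi_x=0\text{ whenever }d(x,y)>R\}.$$
Each $\mathcal A_R$ is weakly closed. The norm closure $\mathcal A$ of $\bigcup_R\mathcal A_R$ is a $C^*$-algebra containing $L^\infty(\Omega)$ and the compact operators.

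**Lemma 3.1.** *Let $0<c<\operatorname{dist}(A,\mathcal A)$ and $R>0$. Let $E\subset\Lambda_0$ be a finite set, possibly empty, such that $A\chi_x$ and $\chi_xA$ are compact for $x\in E$. Then for some $m$ there are unit vectors $a,b\in L^2(\Omega)\otimes\mathbf C^m$, supported in finitely many cells $C_x$ with $x\notin E$, such that*
$$|\langle(A\otimes1)a,b\rangle|>c\quad\text{and}\quad\langle(B\otimes1)a,b\rangle=0\ \text{ for all }B\in\mathcal A_R.\tag{3.1}$$

*Proof.* Put $\chi=\sum_{x\notin E}\chi_x$. Since $A-\chi A\chi$ is compact, $\operatorname{dist}(\chi A\chi,\mathcal A_R)>c$. Choose finite-rank projections $Q_i\uparrow\chi$, each a finite sum of subprojections of the $\chi_x$. Then $Q_i\mathcal A_RQ_i\subset\mathcal A_R$.

If $\operatorname{dist}(Q_iAQ_i,Q_i\mathcal A_RQ_i)\le c$ for all $i$, a weak cluster point of the approximants would give $\operatorname{dist}(\chi A\chi,\mathcal A_R)\le c$. So this distance exceeds $c$ for some $Q=Q_i$. By the Hahn–Banach theorem, some functional of norm one on $\mathcal B(QL^2)$ annihilates $Q\mathcal A_RQ$ and has modulus greater than $c$ at $QAQ$. By the singular value decomposition, it has the form $B\mapsto\langle(B\otimes1)a,b\rangle$ with unit vectors $a,b\in QL^2\otimes\mathbf C^m$. $\square$

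**Lemma 3.2.** *Let $a,b$ be as in Lemma 3.1, with $R>2$. There is an $m\times m$ matrix function $F$, vanishing outside the $R$-neighbourhood of the cells that carry $a$, such that*
$$0\le F\le1,\qquad\operatorname{Lip}(F)\le1/(R-2),\qquad Fa=a,\qquad Fb=0.$$

*Proof.* Let $U_x\subset\mathbf C^m$ be the smallest subspace with $\chi_xa\in L^2\otimes U_x$, and define $V_x$ likewise for $b$. Taking rank-one operators $B=\chi_yB\chi_x$ in (3.1), we find that $U_x\perp V_y$ whenever $d(x,y)\le R$. Let $E_t(z)$ be the projection onto the span of the $U_x$ with $d(z,x)\le t$, and put
$$F(z)=\frac1{R-2}\int_1^{R-1}E_t(z)\,dt.$$
For $z\in C_y$, the matrix $F(z)$ is the identity on $U_y$ and zero on $V_y$. If $s=d(z,w)$, then $E_t(w)\le E_{t+s}(z)$, and so $F(w)-F(z)\le s/(R-2)$. Interchanging $z$ and $w$ gives the Lipschitz bound. $\square$

Note that $Fa=a$ and $Fb=0$ imply
$$\langle[A\otimes1,M_F]a,b\rangle=\langle(A\otimes1)a,b\rangle.\tag{3.2}$$
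From now on, operators on $L^2_a(\Omega)$ are extended by zero to $L^2(\Omega)$.

**Corollary 3.3.** *We have $P\in\mathcal A$, and hence $\mathcal T\subset\mathcal A$.*

*Proof.* By (3.1), (3.2) and Lemma 2.3, $\operatorname{dist}(P,\mathcal A)\le C/(R-2)$ for every $R>2$. $\square$

## 4. Membership in the Toeplitz algebra

Let $K_z$ be the reproducing kernel at $z$. The rank-one operator $K_z\otimes K_z$ is a norm limit of Toeplitz operators whose symbols concentrate at $z$. These operators span a dense subspace of $\mathcal K$, because a trace class operator with zero Berezin transform is zero. Thus $\mathcal K\subset\mathcal T$. On the ball, approximation of the following kind goes back to Xia [19].

**Proposition 4.1.** *Let $\Lambda$ be regular and $R>0$. For $x\in\Lambda$, let $A_x$ be a contraction on $L^2(D(x,R))\subset L^2(\Omega)$ such that $PA_xP$ is compact. Then $\sum_xPA_xP\in\mathcal T$.*

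*Proof.* The balls $D_x=D(x,R+\kappa)$ have finite multiplicity $N$, so the sum converges weakly. Since $\mathcal K\subset\mathcal T$, we may discard finitely many terms and assume that Lemma 2.5 applies at every $x$. Let $0<\epsilon<1$. That lemma says that
$$(\epsilon h|_{D_x},\,C\tau_x^mh)\mapsto h|_{D(x,R)}$$
is a contraction. Extending it to the whole direct sum, we obtain
$$h|_{D(x,R)}=B_x\tau_x^mh+E_xh,\qquad\|B_x\|\le C,\quad\|E_xh\|\le\epsilon\|h\|_{D_x}.$$
Therefore
$$|\langle A_xh,k\rangle-\langle B_x^*A_xB_x\tau_x^mh,\tau_x^mk\rangle|\le3\epsilon\|h\|_{D_x}\|k\|_{D_x}.$$
Apply Lemma 2.6 to $b=B_x^*A_xB_x$, with $\epsilon/C^2$ in place of $\epsilon$. The resulting functions $f_x$ are uniformly bounded and disjointly supported, so $f=\sum f_x\in L^\infty(\Omega)$. By the Cauchy–Schwarz inequality, $\|\sum PA_xP-T_f\|\le4N\epsilon$. Since $N$ does not depend on $\epsilon$, we are done. $\square$

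**Corollary 4.2.** *Under* (G2), *$\mathcal T=P\mathcal AP$, and $\operatorname{dist}(X,\mathcal T)=\operatorname{dist}(X,\mathcal A)$ for every operator $X$ on $L^2_a(\Omega)$.*

*Proof.* If $A\in\mathcal A_R$, then $A=\sum_{x\in\Lambda_0}A\chi_x$. Here $A\chi_x$ acts on $L^2(D(x,R+1))$, and $\chi_xP$ is compact. So $PAP\in\mathcal T$ by Proposition 4.1. The rest follows from Corollary 3.3 and $\|X-PAP\|\le\|X-A\|$. $\square$

The *uniform Roe algebra* $C_u^*(\Lambda)$ is the norm closure of the bounded operators on $\ell^2(\Lambda)$ whose matrices are supported within a finite distance of the diagonal.

**Proposition 4.3.** *For each $\kappa$ there is an $L\ge2\kappa$ with the following property. If $\Lambda$ is regular and $2L$-separated and each of its points has a $\kappa$-chart, then there is an isometry $W:\ell^2(\Lambda)\to L^2_a(\Omega)$ such that*
$$W^*\mathcal TW\subset C_u^*(\Lambda)\quad\text{and}\quad WC_u^*(\Lambda)W^*\subset\mathcal T.$$

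*Proof.* With $h_x$ from Lemma 2.4, define $U:\ell^2(\Lambda)\to L^2(\Omega)$ by
$$Ue_x=\min\{1,(2-2d(\cdot,x)/L)_+\}\,h_x.$$
These vectors live on the disjoint balls $D(x,L)$ and have norms in $[c,1]$. By (2.2), $\|(1-P)U\|\le C/L$. Hence $V=PU$ is bounded below if $L$ is large.

Clearly $U^*\mathcal AU\subset C_u^*(\Lambda)$. By Corollary 3.3, $V^*\mathcal TV\subset C_u^*(\Lambda)$, and in particular $V^*V\in C_u^*(\Lambda)$. If the matrix of $a$ is supported near the diagonal, Proposition 4.1 applies to the sum of rank-one operators $UaU^*=\sum_x(Uae_x)\otimes(Ue_x)$. Thus $VC^*_u(\Lambda)V^*\subset\mathcal T$. Take $W=V(V^*V)^{-1/2}$. $\square$

## 5. Oscillation and the distance to $\mathcal T$

In this section we assume (G2). Normalizing the functions $(2-d(\cdot,x))_+$, $x\in\Lambda_0$, gives a uniformly Lipschitz partition of unity $\{\theta_x\}$ of finite multiplicity. Since $d$ is a path distance, the radius $1$ in the definition of vanishing oscillation can be replaced by any other.

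**Lemma 5.1.** *If $F\in\mathrm{VO}_{\rm bdd}(\mathcal K)$, then $[P\otimes1,M_F]$ is compact, and so is $[A\otimes1,T_F]$ for every $A\in\mathcal T$. The same holds for scalar symbols.*

*Proof.* Let $F'=\sum\theta_xF(x)$. Both $F-F'$ and the local Lipschitz constant of $F'$ tend to zero at $\partial\Omega$. Given $\epsilon>0$, put $F_1=\min\{1,\epsilon d(\cdot,K)\}F'$, where $K$ is a large compact set. Then $\operatorname{Lip}(F_1)\le(1+\|F\|_\infty)\epsilon$, and $F_2=F-F_1$ tends to zero at $\partial\Omega$.

The function $F_2$ is a uniform limit of sums of functions $f\otimes e$ with $f\in C_c(\Omega)$ and $e$ of finite rank. So $[P\otimes1,M_{F_2}]$ is compact, and Lemma 2.3 gives the first assertion. The second follows because $M_F$ commutes with every $M_f\otimes1$. $\square$

In particular, $[X\otimes1,T_F]$ and $[X\otimes1,M_F]$ have the same essential norm.

*Proof of Theorem 1.1(iii).* If $A\in\mathcal T$ and $0\le F\le1$, Lemma 5.1 gives
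$$\|[X\otimes1,T_F]\|_{\mathcal Q}\le\|[(X-A)\otimes1,T_F-\tfrac12]\|\le\|X-A\|.$$

Conversely, suppose $\delta=\operatorname{dist}(X,\mathcal T)=\operatorname{dist}(X,\mathcal A)>0$. All the operators $X\chi_x$ and $\chi_xX$ are compact, so Lemma 3.1 allows any finite set $E$. Apply Lemmas 3.1 and 3.2 with $c_k\uparrow\delta$ and $R_k\to\infty$ to obtain $a_k,b_k,F_k$, regarding each $\mathbf C^m$ as a subspace of $\ell^2$. Choose $E$ inductively so large that the compact supports of different triples are at distance at least $2$ from each other and tend to $\partial\Omega$.

Then $F=\sum F_k\in\mathrm{VO}_{\rm bdd}(\mathcal K)$, $0\le F\le1$, $Fa_k=a_k$ and $Fb_k=0$. Since $a_k\to0$ weakly, (3.2) gives $\|[X\otimes1,M_F]\|_{\mathcal Q}\ge\delta$. $\square$

**Proposition 5.2.** *If $\Omega$ has property A, then* (1.3) *holds, and hence so does* (1.1).

*Proof.* The upper bound follows from Lemma 5.1. For the lower bound, assume $\|X\|\le1$ and let $0<c<\operatorname{dist}(X,\mathcal T)$. Given $R>2$ and $\epsilon>0$, let $S$ correspond to $R$ and $\epsilon^2/2$ in (MS). Apply Lemma 3.1 with $S$ in place of $R$, and then apply (MS) to
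$$\mu(\{x\})=\|\chi_xa\|^2+\|\chi_xb\|^2.$$
We may take the sets $Z_i$ inside the finite support of $\mu$. Let $G_i=\bigcup_{x\in Z_i}C_x$, let $p_i$ be multiplication by its indicator, and put $p=\sum p_i$. Since $\sum p_iXp_i\in\mathcal A_S$, (3.1) gives
$$\Big\|pXp-\sum p_iXp_i\Big\|\ge c-2\epsilon.$$
The operator on the left is the average of $pXp-uXu$ over all $u=\sum s_ip_i$ with $s_i=\pm1$. Fix signs for which $\|pXp-uXu\|\ge c-2\epsilon$, and put
$$f=\sum_is_i\Big(1-\frac{2d(\cdot,G_i)}{R-2}\Big)_+.$$
At most one summand is non-zero at each point. Hence $|f|\le1$, $\operatorname{Lip}(f)\le4/(R-2)$, and $u[M_f,X]p=pXp-uXu$. Thus $\|p[M_f,X]p\|\ge c-2\epsilon$.

Repeat this with $c_k\uparrow\operatorname{dist}(X,\mathcal T)$, $R_k\to\infty$ and $\epsilon_k\to0$, separating the supports as in the previous proof. The sum of the resulting functions is in $\mathrm{VO}_{\rm bdd}$ and is bounded by $1$. Since the corresponding projections $p$ tend strongly to zero, the lower bound follows. $\square$

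## 6. The essential commutant and the double commutant

A bounded function $b$ on $\Lambda$ is *slowly oscillating* if, for each $R$, $\sup\{|b(x)-b(y)|:d(x,y)\le R\}\to0$ as $x\to\infty$. We identify $b$ with a diagonal operator, and write $\equiv$ for equality modulo compact operators.

An operator $a$ on $\ell^2(\Lambda)$ is *quasi-local* if $\sup\{\|\chi_Ea\chi_{E'}\|:d(E,E')>R\}\to0$ as $R\to\infty$. Every element of $C_u^*(\Lambda)$ is quasi-local. We quote two results.

**Theorem 6.1.** *Let $\Lambda$ be a uniformly locally finite metric space.*

(a) [16] *Every quasi-local operator commutes modulo compacts with every slowly oscillating function.*

(b) [9] *If every quasi-local operator belongs to $C_u^*(\Lambda)$, then $\Lambda$ has property A.*

**Lemma 6.2.** *Let $\Lambda$ and $W$ be as in Proposition 4.3. For each $Y\in\mathrm{EssCom}(\mathcal T)$ there is a slowly oscillating $b$ such that $YW\equiv Wb$ and $W^*Y\equiv bW^*$.*

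*Proof.* Put $Y_0=W^*YW$. Since $WW^*\in\mathcal T$, we have $YW\equiv WY_0$ and $W^*Y\equiv Y_0W^*$. For $a\in C_u^*(\Lambda)$, the commutator $[Y_0,a]=W^*[Y,WaW^*]W$ is compact. By the Johnson–Parrott theorem [11], the essential commutant of $\ell^\infty(\Lambda)$ is $\ell^\infty(\Lambda)+\mathcal K$. So $Y_0\equiv b$ for some $b\in\ell^\infty(\Lambda)$.

If $b$ were not slowly oscillating, there would be infinitely many disjoint pairs $x_i,y_i$ at bounded distance with $\inf|b(x_i)-b(y_i)|>0$. Then $[b,\sum e_{y_i}\otimes e_{x_i}]$ would not be compact. $\square$

*Proof of Theorem 1.1(ii).* One inclusion is Lemma 5.1. Let $Y\in\mathrm{EssCom}(\mathcal T)$. Take a maximal $2L$-separated set $\Lambda$, the operators $U,V,W$ of Proposition 4.3, and the function $b$ of Lemma 6.2. For $x\in\Lambda_0$ choose a nearest point $x'\in\Lambda$, and put $f=\sum\theta_xb(x')$. Then $f\in\mathrm{VO}_{\rm bdd}$.

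The columns of $M_fU-Ub$ are orthogonal and tend to zero, so $M_fU\equiv Ub$. By Lemma 5.1 and Theorem 6.1(a), $T_fW\equiv Wb$. Hence $Z=Y-T_f$ lies in $\mathrm{EssCom}(\mathcal T)$ and $ZW\equiv0$. It remains to show that $Z$ is compact.

Sum Lemma 2.5 over $x\in\Lambda$, with $R=2L$ and $\epsilon$ small. We find that for some $m$ the map $\tau h=(\tau^m_xh)_{x\in\Lambda}$ is bounded below on $L^2_a(\Omega)$. It has finitely many components $\tau_\alpha:L^2_a(\Omega)\to\ell^2(\Lambda)$. We have $\tau_\alpha^*=PU_\alpha$, where the vectors $U_\alpha e_x$ have constant norm and live on $D(x,\kappa)$. Therefore
$$\tau_\alpha^*W^*=PU_\alpha(V^*V)^{-1/2}U^*P\in P\mathcal AP=\mathcal T,$$
and consequently
$$Z\tau_\alpha^*=Z(\tau_\alpha^*W^*)W\equiv(\tau_\alpha^*W^*)ZW\equiv0.$$
Thus $Z\tau^*\tau$ is compact. Since $\tau^*\tau$ is invertible, $Z$ is compact. $\square$

The next proposition does not require (G2).

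**Proposition 6.3.** *If $\pi(\mathcal T)=\pi(\mathcal T)''$, then every regular set $\Lambda$ has property A.*

*Proof.* Discarding finitely many points and passing to a maximal $2L$-separated subset does not affect property A. So we may use Proposition 4.3. Let $a$ be quasi-local. For $Y\in\mathrm{EssCom}(\mathcal T)$, Lemma 6.2 and Theorem 6.1(a) give
$$[Y,WaW^*]\equiv W[b,a]W^*\equiv0.$$
By the hypothesis and the inclusion $\mathcal K\subset\mathcal T$, we get $WaW^*\in\mathcal T$. Hence $a\in C_u^*(\Lambda)$, and Theorem 6.1(b) applies. $\square$

*Proof of Theorem 1.1(i).* A commutant equals its double commutant, so (a) implies (b). Proposition 6.3 shows that (b) implies (c). Proposition 5.2 gives the rest. $\square$

## 7. Domains with polynomial charts

We obtain property A from a map into a symmetric space. The map is regular in the sense of Benjamini, Schramm and Timár [1].

**Proposition 7.1.** *Let $\Omega$ have bounded geometry. Suppose there are $m$ and $c>0$ such that, for each $z\in\Omega$, some polynomial automorphism $\Psi_z$ of $\mathbf C^n$ with $\deg\Psi_z^{\pm1}\le m$ satisfies*
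$$\Psi_z(0)=z,\qquad\Psi_z(\mathbf B)\subset\Omega,\qquad|\Psi_z'(0)\xi|_g\ge c|\xi|.\tag{7.1}$$
*Then $\Omega$ has property A.*

*Proof.* By Lemma 2.4(b), $|\Psi_z'(u)\xi|_g\le C|\xi|$ on $\frac12\mathbf B$. So $\Phi_z^{-1}\circ\Psi_z$ is defined and bounded on a ball of fixed radius. By Cauchy's estimates and (7.1), its derivative is bounded below on a smaller ball of fixed radius. After a fixed dilation and an increase of $\kappa$, we may therefore assume that the $\Psi_z$ are $\kappa$-charts.

Let $\mathcal H$ be the space of positive definite Hermitian forms on the polynomials of degree at most $m$. Give it the metric
$$\Delta(q,q')=\inf\{s:e^{-s}q\le q'\le e^sq\}.$$
It is bi-Lipschitz equivalent to a symmetric space $GL_N(\mathbf C)/U(N)$. Hence it has finite asymptotic dimension [4], and so satisfies (MS) [7]. Define $q_z\in\mathcal H$ by
$$q_z(p)=\int_{\mathbf B}|p\circ\Psi_z|^2dv.$$

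Put $t=1/(2\kappa^2)$. If $d(z,w)\le1/(2\kappa)$, then $\Psi_w(t\mathbf B)\subset\Psi_z(\mathbf B)$. All norms on the polynomials of degree at most $m^2$ are equivalent, so
$$q_w(p)\le C\sup_{t\mathbf B}|p\circ\Psi_w|^2\le C\sup_{\mathbf B}|p\circ\Psi_z|^2\le C'q_z(p).$$
It follows that $\Delta(q_z,q_w)\le C_1(1+d(z,w))$ for all $z,w$.

Now fix $z$ and consider the $w\in\Lambda_0$ with $\Delta(q_z,q_w)\le S$. Test this inequality on the components of $\Psi_z^{-1}$ and $\Psi_w^{-1}$. We see that $\Psi_z^{-1}\circ\Psi_w$ and its inverse have coefficients bounded in terms of $S$. Their Jacobians are reciprocal constants, so they are bounded above and below. The disjoint sets $\Psi_z^{-1}\Psi_w(t\mathbf B)$ thus lie in a fixed ball and have volumes bounded below. Hence there are at most $N(S)$ such points $w$.

Given $R,\epsilon$ and a measure on $\Lambda_0$, push it forward to $\mathcal H$ and apply (MS) with $C_1(1+R)$ in place of $R$. The preimages of the resulting sets have at most $N(S)$ points each and are more than $R$ apart. Split each into the classes connected by steps of length at most $R$. These classes have diameter at most $RN(S)$, which proves (MS) for $\Lambda_0$. $\square$

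*Proof of Theorem 1.2.* We verify the hypotheses of Proposition 7.1.

Suppose $\Omega$ is strongly pseudo-convex, with a $C^2$ strictly plurisubharmonic defining function $r$. Take $\lambda=-\log(-r)$ and $g=\mathcal L\lambda$, so that $|\xi|_g^2\approx|\xi|^2/|r|+|\partial r(\xi)|^2/r^2$. Consider the ellipsoid at $z$ with complex normal radius $c|r(z)|$ and tangential radii $c|r(z)|^{1/2}$. By Taylor's formula, for small $c$ the affine maps onto these ellipsoids are $\kappa$-charts.

The other domains have bounded geometry by [23]. For a $\mathbf C$-convex domain, [12] provides at each $z$ an orthonormal basis $e_j$ and numbers $\delta_j>0$ with two properties. The domain contains $z+\sum u_j\delta_je_j$ whenever $\sum|u_j|<1$, and the Kobayashi length of $\xi$ at $z$ is uniformly comparable to $\sum|\langle\xi,e_j\rangle|/\delta_j$. This gives (7.1) with affine maps.

For finite type in $\mathbf C^2$, Catlin [6] constructs, at each $z$ near the boundary, a map of the bidisc into $\Omega$. In suitable linear coordinates it has the form
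$$u\mapsto(z_1+au_1,\ z_2+bu_2+p(u_1)),$$
where $ab\ne0$, $p(0)=0$ and $\deg p$ is bounded in terms of the type. His estimate for the invariant metrics gives (7.1). On compact subsets of $\Omega$ we use small Euclidean balls. $\square$

## 8. A bundle of balls with free monodromy

Let $n\ge2$. Write points of $\mathbf C^n$ as $x=(z,w)\in\mathbf C\times\mathbf C^{n-1}$, and put
$$\hat w=(w,1),\qquad J_0=\operatorname{diag}(1,\dots,1,-1),\qquad E=\operatorname{diag}(0,\dots,0,1).$$
The group $G=U(n-1,1)$ acts by fractional linear maps on the unit ball of $\mathbf C^{n-1}$ and on its boundary sphere $\mathbf S$. It preserves the metric $\omega_0=\mathcal L(-\log(1-|\zeta|^2))$. Let $\sigma$ be surface measure on $\mathbf S$. Fix $e\in\mathbf S$, and put $p=(0,e)$ and $I_k=\{\xi\in\mathbf S:|\xi-e|<1/k\}$.

Let $\Pi=\{z:|z|<4,\ |z-2|>1,\ |z+2|>1\}$. Fix two loops in $\Pi$ based at $0$, one around each hole. For $k\ge2$ define
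$$z_k=2^{-k},\qquad\alpha_k(z)=100\cdot2^k(z-z_k),\qquad\Pi_k=\alpha_k^{-1}(\Pi).$$
The discs $\Delta_k=\{|\alpha_k|<7\}$ are disjoint. For an invertible Hermitian matrix function $J(z)$, put
$$\Theta(J)=J_{z\bar z}-J_{\bar z}J^{-1}J_z.$$
This vanishes if $J=Y^*J_0Y$ with $Y$ holomorphic.

**Lemma 8.1.** *There is a smooth Hermitian matrix function $J$ on $\{|z|\le1\}$, with $J(0)=J_0$ and $\|J-J_0\|\le1/5$, which has the following properties.*

(a) *$\langle\Theta(J)\hat w,\hat w\rangle\ge0$ for $|w|\le2$, with strict inequality over $\{|\alpha_k|<6\}\setminus\overline\Pi_k$.*

(b) *On $\Pi_k$ we have $J=Y_k^*J_0Y_k$, where $Y_k$ is multivalued and holomorphic, with initial value $Y_k(z_k)=e^{-b_kE}$ for real $b_k\to0$. Continuation along the two loops multiplies $Y_k$ on the left by elements of $G$. Their actions $\gamma_1,\gamma_2$ on the ball freely generate a free group.*

(c) *Each $\gamma\in\Gamma_k=\{\gamma_1^{\pm1},\gamma_2^{\pm1}\}$ has Jacobian at most $2$ on $\mathbf S$ and satisfies $\sigma(I_k\cap\gamma^{-1}I_k)\ge0.9\,\sigma(I_k)$.*

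*Proof.* Let $h=1-z^2/4$. Convolve $2\log|h|$ with a smooth, radially decreasing probability density that is positive exactly on the open unit disc. Add a smooth radial subharmonic function which vanishes for $|z|\le4$, and whose Laplacian is positive exactly for $4<|z|<6$ and increasing near $|z|=4$. Call the sum $\psi_*$.

The Laplacian of $\psi_*$ is positive on $\{|z|<6\}\setminus\overline\Pi$ and zero elsewhere. The function $q=\psi_*-2\log|h|$ vanishes on $\overline\Pi$. Near each boundary circle, $q$ is radial about its centre, and $q_{z\bar z}$ increases with the distance from $\Pi$. Radial integration therefore gives
$$|q|+|\nabla q|+|\nabla^2q|\le Cq_{z\bar z}\quad\text{near }\partial\Pi.\tag{8.1}$$

Consider the system
$$Y'=Y\Big(\frac{A_1}{z-2}+\frac{A_2}{z+2}\Big),\qquad Y(0)=1.$$
Continuation along the loops replaces $Y$ by $M_jY$, where $M_j=1+2\pi iA_j+O(\|A_1\|^2+\|A_2\|^2)$. Thus $(A_1,A_2)\mapsto(M_1,M_2)$ is biholomorphic near $0$. For $A_1=A_2=-\epsilon E$ we have $Y=\operatorname{diag}(1,\dots,1,h^{-\epsilon})$ and $M_j=e^{-2\pi i\epsilon E}\in G$.

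Choose $\epsilon_k>0$ within this range, so small that the corresponding rotations satisfy (c) with strict inequalities. Require also that
$$\psi=\sum_k\epsilon_k\big(\psi_*\circ\alpha_k-\psi_*(\alpha_k(0))\big)$$
converge in $C^\infty$ on the closed unit disc, with $|\psi|\le1/10$. Put $J^0=\operatorname{diag}(1,\dots,1,-e^{-\psi})$. Then $\Theta(J^0)=e^{-\psi}\psi_{z\bar z}E$. On $\Delta_k$ write $\psi=\epsilon_k\psi_*\circ\alpha_k+2\operatorname{Re}f_k$, where $f_k$ is holomorphic and $b_k=f_k(z_k)=\psi(z_k)/2$.

For a pair $(M_1,M_2)\in G^2$ near the rotation pair, take the corresponding $Y$ and set
$$Y_k=(Y\circ\alpha_k)e^{-f_kE},\qquad H_k=Y_k^*J_0Y_k.$$
Since $M_j\in G$, the function $H_k$ is single-valued. For the rotation pair it equals $H_k^0=\operatorname{diag}(1,\dots,1,-e^{-\psi+\epsilon_kq\circ\alpha_k})$. Fix $\chi\in C_c^\infty(\{|z|<6\}\setminus\{\pm2\})$, real and equal to $1$ near $\overline\Pi$, and define
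$$J=J^0+\sum_k(\chi\circ\alpha_k)(H_k-H_k^0).$$

A non-trivial word acts trivially only on a proper real-analytic subset of the connected manifold $G^2$, because the automorphism group of the ball contains a free group of rank two. By Baire's theorem, we can choose free pairs as close to the rotation pairs as we wish. If they are close enough, then $J$ is smooth, $J(0)=J_0$, $\|J-J_0\|\le1/5$, and (b) and (c) hold.

For (a) it suffices to arrange
$$\|\Theta(J)-\Theta(J^0)\|\le\psi_{z\bar z}/100\tag{8.2}$$
on the support of each $\chi\circ\alpha_k$. On $\overline\Pi_k$ both sides vanish. Near $\partial\Pi_k$ we have $J=H_k+N$ and $J^0=H_k^0+N$, where the $2$-jet of $N=J^0-H_k^0$ is $O(\psi_{z\bar z})$ by (8.1). Since $\Theta(H_k)=\Theta(H_k^0)=0$,
$$\Theta(J)-\Theta(J^0)=\Theta(H_k+N)-\Theta(H_k)-\Theta(H_k^0+N)+\Theta(H_k^0).$$
This is a mixed second difference of a smooth function of $2$-jets. Its norm is thus at most $C_k\|H_k-H_k^0\|_{C^2}\psi_{z\bar z}$ on a fixed neighbourhood of $\partial\Pi_k$. On the rest of the support, $\psi_{z\bar z}$ has a positive lower bound. So (8.2) holds once the $k$-th pair is close enough to the rotation pair. $\square$

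Define
$$\rho=\langle J(z)\hat w,\hat w\rangle,\qquad\Omega'=\{|z|<1,\ \rho<0\},\qquad\varphi=-\log(-\rho)+|z|^2.$$
Note that $|w|<2$ on $\Omega'$.

**Lemma 8.2.** *On $\Omega'$ we have*
$$\mathcal L\varphi=\omega+\big(1+|\rho|^{-1}\langle\Theta(J)\hat w,\hat w\rangle\big)|dz|^2\tag{8.3}$$
*with $\omega\ge0$, and*
$$|\partial\varphi|^2\le C\mathcal L\varphi,\qquad|dw|^2\le C(|dz|^2+|\rho|\,\omega).\tag{8.4}$$
*Over $\Pi_k$, define $\zeta$ by requiring that $Y_k\hat w$ be a multiple of $(\zeta,1)$. Then $\omega=\zeta^*\omega_0$ there.*

*Proof.* Fix $z_0$. Write $J(z_0)=N_0^*J_0N_0$ with $\|N_0^{\pm1}\|\le2$, and put $N(z)=N_0\big(1+(z-z_0)J^{-1}J_z(z_0)\big)$. Then $J-N^*J_0N$ vanishes to second order at $z_0$, and its $|z-z_0|^2$ coefficient is $\Theta(J)(z_0)$.

Write $N\hat w=\ell\cdot(\zeta,1)$. The functions $\ell$ and $\zeta$ are holomorphic, and $\langle J_0N\hat w,N\hat w\rangle=|\ell|^2(|\zeta|^2-1)$. This gives (8.3) over $z_0$, with $\omega=\zeta^*\omega_0$. Uniformly in $z_0$, we have $|\ell|\approx1$ and $|d\ell|+|dw|\le C(|dz|+|d\zeta|)$ on that fibre. Now (8.4) follows from $|\partial\log(1-|\zeta|^2)|^2\le\omega_0$ and $|d\zeta|^2\le(1-|\zeta|^2)\omega_0$. The computation of the Levi form with $Y_k$ in place of $N$ gives the last assertion. $\square$

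Next we push the edge of each $\Pi_k$ far away. Solve $u_{z\bar z}=1$ on $\Pi$ with $u=0$ on $\partial\Pi$, and put $v=-\log(-u)$. Then $v_{z\bar z}\ge|v_z|^2$, and Hopf's lemma gives $v_{z\bar z}\approx\operatorname{dist}(z,\partial\Pi)^{-2}$. So $g_k=\mathcal L(v\circ\alpha_k)$ is a complete metric on $\Pi_k$, and $|dz|^2\le C4^{-k}g_k$. Let $K_k$ be the closed $g_k$-ball of radius $k^2$ about $z_k$.

**Lemma 8.3.** *There is a smooth $\lambda$ on $\Omega'$ such that $g=\mathcal L\lambda$ satisfies $g\ge\frac12\mathcal L\varphi$ and $|\partial\lambda|^2\le Cg$. Moreover, there are numbers $T_k$ such that*
$$g\approx\omega+g_k\quad\text{on }\ \mathcal G_k=\{(z,w)\in\Omega':z\in K_k,\ \varphi>T_k\},\tag{8.5}$$
*with constants independent of $k$.*

*Proof.* Extend $u$ smoothly. For a small $\epsilon$ depending on $k$, cut off $-\log(\epsilon-u)$ outside a small neighbourhood of $\overline\Pi$ and compose with $\alpha_k$. We obtain $v_k\in C_c^\infty(\{|\alpha_k|<6\})$ with $\mathcal Lv_k\ge|\partial v_k|^2$ near $\overline\Pi_k$ and $\frac12g_k\le\mathcal Lv_k\le2g_k$ on $K_k$. Over the remaining part of its support, Lemma 8.1(a) and (8.3) give
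$$|\mathcal Lv_k|+|\partial v_k|^2\le\tfrac14\mathcal L\varphi\quad\text{when }\varphi\ge T_k',$$
for some $T_k'\ge k$. Let $\beta_k$ increase smoothly from $0$ on $(-\infty,T_k']$ to $1$ on $[T_k,\infty)$, and put
$$\lambda=\varphi+\sum_k\beta_k(\varphi)v_k.$$
The sum is locally finite, and its terms have disjoint supports.

Taking $T_k$ large, we can make $\beta_k'$ and $\beta_k''$ as small as we wish. Since $|\partial\varphi|^2+|dz|^2\le C\mathcal L\varphi$, we can arrange over $\Delta_k$ that $|\beta_k'v_k|\le1$ and
$$|\mathcal L\lambda-\mathcal L\varphi-\beta_k\mathcal Lv_k|\le\tfrac14\mathcal L\varphi.$$
This gives (8.5). It also gives $\mathcal L\lambda\ge\frac12\mathcal L\varphi+\beta_k|\partial v_k|^2$, while $|\partial\lambda|^2\le8|\partial\varphi|^2+2\beta_k|\partial v_k|^2$. $\square$

## 9. A single weakly pseudo-convex point

For $0<t<1$ and $\xi\in\mathbf S$, let $j_k(\xi)=(z_k,e^{-b_k}t\xi)$. This is the point over $z_k$ with $\zeta=t\xi$. Let $V_k$ be the set of points of $\Omega'$ at $g$-distance less than $2k$ from $j_k(I_k)$.

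**Lemma 9.1.** *There are constants $\kappa,R_0$ and a strictly decreasing sequence $r_k\to0$ such that the following hold for all large $k$ and all $t$ close enough to $1$, depending on $k$.*

(a) *$V_k$ is relatively compact in $\Omega'$, lies over $\Pi_k$, and is contained in $\{|x-p|<r_k\}$.*

(b) *Every point within distance $k$ of $j_k(I_k)$ has a $\kappa$-chart with image in $V_k$.*

(c) *For $\xi\in I_k$ and $\gamma\in\Gamma_k$, a path in $V_k$ of length at most $R_0$ joins $j_k(\xi)$ to $j_k(\gamma\xi)$.*

(d) *If $\xi,\xi'\in I_k$ and $j_k(\xi),j_k(\xi')$ are at distance less than $1/\kappa$, then $|\xi-\xi'|\le(1-t)^{1/4}$.*

*Proof.* The function $\varphi$ is $g$-Lipschitz, so $\varphi=-\log(1-t^2)+O(k)$ on $V_k$. Take $t$ so close to $1$ that $\varphi>T_k+k$ and $|\rho|\le4^{-k}$ on $V_k$. Consider a path of length at most $2k$ starting in $j_k(I_k)$. As long as it stays in $\mathcal G_k$, its projection to $\Pi_k$ has $g_k$-length at most $Ck<k^2-1$. Hence it never leaves $\mathcal G_k$. By (8.4) and (8.5), its Euclidean length is $O(k2^{-k})$. Since $j_k(I_k)$ tends to $p$, (a) follows.

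Over a disc in $\Pi_k$, a branch of $(z,\zeta)$ identifies $\Omega'$ with the product of the disc and the ball. At a point with coordinates $(z_0,\zeta_0)$ use the map
$$(u_1,u')\mapsto(z,\zeta)=\big(z_0+c\operatorname{dist}(z_0,\partial\Pi_k)u_1,\ \phi(u'/2)\big),$$
where $c$ is small and $\phi$ is an automorphism of the ball with $\phi(0)=\zeta_0$. This is a chart for $\omega+g_k$ with uniform constants. By (8.3) and (8.4), $\varphi$ varies by $O(1)$ on its image, so the image lies in $\mathcal G_k$. Now (8.5) and (2.1) give (b). In (d), one point lies in this chart at the other. So $t\xi$ and $t\xi'$ are at bounded $\omega_0$-distance, and $|\xi-\xi'|\le C(1-t)^{1/2}$.

For (c), move $z$ around the appropriate loop while keeping the continued branch of $\zeta$ constant. This path has $\omega$-length zero and fixed $g_k$-length. It ends at the point over $z_k$ whose original coordinate is $\gamma(t\xi)$. The geodesic rays $s\mapsto\gamma(s\xi)$ and $s\mapsto s\gamma(\xi)$ have the same endpoint. By convexity of the distance in negative curvature, the distance from $\gamma(t\xi)$ to $t\gamma(\xi)$ is at most that from $\gamma(0)$ to $0$. The latter is bounded because of the Jacobian bound in Lemma 8.1(c). The combined path has bounded $(\omega+g_k)$-length, so it stays in $\mathcal G_k$, and (8.5) proves (c). $\square$

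A *reduced path* of length $l$ is a sequence $\xi_0,\dots,\xi_l$ with $\xi_i=s_i\xi_{i-1}$, $s_i\in\Gamma_k$ and $s_{i+1}\ne s_i^{-1}$.

**Lemma 9.2.** *If $Z\subset I_k$ is a Borel set with $\sigma(I_k\setminus Z)\le0.04\,\sigma(I_k)$, then $Z$ contains reduced paths of every length.*

*Proof.* Put $Z^0=Z$. Let $Z^{i+1}$ consist of the $\xi\in Z^i$ such that $\gamma\xi\in Z^i$ for at least two $\gamma\in\Gamma_k$. Every point of $Z^l$ starts a reduced path of length $l$ in $Z$.

Suppose some $Z^l$ is empty. For $\xi\in Z$ let $i(\xi)$ be the last index with $\xi\in Z^{i(\xi)}$. The four sets $O_\gamma=\{\xi\in Z:\gamma\xi\in Z^{i(\xi)}\}$ are disjoint. Comparing $i(\xi)$ with $i(\gamma\xi)$ shows that $Z\cap\gamma^{-1}Z\subset O_\gamma\cup\gamma^{-1}O_{\gamma^{-1}}$. Since the Jacobians are at most $2$,
$$\sum_{\gamma\in\Gamma_k}\sigma(Z\cap\gamma^{-1}Z)\le3\sigma(I_k).$$
But by Lemma 8.1(c), each of the four terms is at least $(0.9-3\cdot0.04)\sigma(I_k)=0.78\,\sigma(I_k)$. This is a contradiction. $\square$

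*Proof of Theorem 1.3.* The proof has three steps.

*Step I: the choice of $t$.* Let $B_k$ be the set of $\xi\in\mathbf S$ such that $|\gamma\xi-\gamma'\xi|\le(1-t)^{1/4}$ for two distinct reduced words $\gamma,\gamma'$ in $\Gamma_k$ of length at most $k$. The group is free, and a non-trivial automorphism of the ball fixes only a null subset of $\mathbf S$. Hence $\sigma(B_k)\to0$ as $t\to1$. For each $k\ge k_0$, fix $t=t_k$ so that Lemma 9.1 holds and $\sigma(B_k)\le0.02\,\sigma(I_k)$. We take $k_0$ so large that $r_{k_0}<1/2$.

*Step II: the domain.* Put $r=\rho e^{-|z|^2}$, so that $r=-e^{-\varphi}$ on $\Omega'$. By (8.4), there is an integer $N$ for which $-e^{-\varphi/N}$ is plurisubharmonic. Let $\vartheta$ be smooth and convex on $\mathbf R$, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Define
$$s(x)=\sum_{k\ge k_0}a_k\vartheta(|x-p|^2-r_k^2),\qquad a_k>0.$$
Choose $a_{k_0}$ so large that $r+s^N>0$ for $1/2\le|x-p|\le1$. On $V_k$ only the terms of index greater than $k$ contribute. So we can choose the other coefficients so small that $s$ is smooth and $2s^N<e^{-\varphi}$ on every $V_k$. Away from $p$, the function $s$ is positive and strictly plurisubharmonic.

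By Sard's theorem, the function $-r/s^N$ on $\{0<|x-p|<1\}$ has a regular value $M\in(1,2)$. Since $r(p)=0$ and $\nabla r(p)\ne0$, the set
$$\{|x-p|<1:r+Ms^N<0\}\subset\Omega'$$
has smooth boundary, and $p$ is a boundary point. Let $\Omega$ be its component adjacent to $p$. It contains $V_k$ for all large $k$.

Every boundary point other than $p$ lies in $\Omega'$. There $M^{1/N}s-e^{-\varphi/N}$ is a strictly plurisubharmonic local defining function. Thus $\Omega$ is strongly pseudo-convex at these points, and pseudo-convex at $p$ by continuity. The restriction of $g$ to $\Omega$ satisfies (G1).

*Step III: a regular set without property A.* Let $d$ be the path distance in $\Omega$. For large $k$, let $\Lambda_k$ be a maximal $1$-separated subset of $j_k(I_k)$. It is finite. By Lemma 9.1(a),(b), the set $\Lambda=\bigcup\Lambda_k$ is regular.

Suppose $\Lambda$ satisfies (MS), and let $S$ correspond to $R=R_0+2$ and $\epsilon=0.02$. Choose a Borel map $\nu:I_k\to\Lambda_k$ with $d(\nu(\xi),j_k(\xi))<1$, and apply (MS) to $\nu_*(\sigma|_{I_k})$. By Lemma 9.2, the set
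$$Z=\nu^{-1}\Big(\bigcup Z_i\Big)\setminus B_k$$
contains a reduced path $\xi_0,\dots,\xi_k$. By Lemma 9.1(c), all the points $\nu(\xi_l)$ belong to the same $Z_i$. So the $k+1$ points $j_k(\xi_l)$ lie in $D(j_k(\xi_0),S+2)$.

By Lemma 2.1, for large $k$ this ball is covered by a number of balls of radius $1/(2\kappa)$ that is independent of $k$. For large $k$, two of the points are therefore at distance less than $1/\kappa$. By Lemma 9.1(d), this forces $\xi_0\in B_k$, a contradiction.

Hence $\Lambda$ does not have property A, and Proposition 6.3 gives $\pi(\mathcal T)\ne\pi(\mathcal T)''$. By Theorem 1.2, $p$ is not a strongly pseudo-convex point. Finally, the image of an essential commutant in the Calkin algebra is a commutant, so $\mathcal T$ is not an essential commutant. $\square$
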